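\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\co}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gl}{\mathfrak l}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\spe}{\mathrm{sp}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

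\title{Principalization in abelian extensions of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Gras and Kurihara, every ideal of a totally real field $K$ becomes principal in the compositum of $K$ with some real abelian field. The known proofs need abelian fields of large exponent. We show that for an ideal class of odd order $n$ the abelian field may be taken to have squarefree exponent and, if $K$ is Galois over $\Q$, degree dividing $n^2$. In particular, for an odd prime $p$ the class group of the compositum of all cyclic fields of degree $p$ has no $p$-torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a totally real number field and let $\ga$ be an ideal of $K$. Gras \cite{gras} and Kurihara \cite{kurihara} proved that there is a real abelian extension $F/\Q$ such that $\ga$ becomes principal in $KF$. Bosca \cite{bosca} extended this to other ground fields, and Jaulent \cite{jaulent} to ray classes. Some condition at infinity is needed, as Brumer \cite{brumer} showed that the class group of the ring of all cyclotomic integers is infinite.

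These theorems leave open which Galois groups can be used. Suppose that the class of $\ga$ has order $p^k$. The proofs end with a cyclic extension of degree $p^N$, where $N$ is large in terms of $K$, and they need such an extension even when $k=1$. The later work of Gras \cite{gras2}, and the study of capitulation in cyclotomic fields by Schoof and Washington \cite{sw}, give no bound on the exponent. On the other hand, the only evident constraint is that $p^k$ must divide $[F:\Q]$, and this does not prevent $\Gal(F/\Q)$ from being killed by $p$. The purpose of this article is to prove that for odd $p$ exponent $p$ is always enough. If $K/\Q$ is Galois we can also arrange that $[F:\Q]$ divides $p^{2k}$, a bound independent of $K$. For example, every ideal class of $3$-power order in the compositum of all cyclic cubic fields is trivial. See Theorem \ref{main} for the full statement.

Here is an outline of the method. Take $K$ Galois over $\Q$ and $F$ cyclic of degree $p$. The group $(KF)^\times/K^\times$ is a module over $\Z[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity. Its quotient by $\lambda=\zeta-1$ is a subgroup of $K^\times/K^{\times p}$ cut out by local conditions. These conditions change when ramified primes are added to $F$, and the Chebotarev theorem lets us steer the resulting Selmer groups. To show that an ideal is principal, however, we need control modulo a high power of $\lambda$. This depends on how the ramified primes split in fields built from those same primes, and the Chebotarev theorem says nothing about that.

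We obtain such control by an induction which runs over all fields $K$ at once. An approximate solution modulo $\lambda^n$ has an error modulo $\lambda^{n+1}$. We cannot predict the error, but it lies in a finite group that is known in advance. We therefore adjoin to $K$ one auxiliary cyclic field for each possible error, and solve a problem modulo $\lambda^n$ over the larger field. The solution specializes to many solutions over $K$. Their errors differ by amounts that we have prescribed, and so one of the errors is zero.

Several ingredients have a history. Modifying Selmer groups at auxiliary primes is Kolyvagin's technique, which we use in the spirit of Mazur and Rubin \cite{mr,mr2}. The uncontrolled symbol attached to a single prime is the spin of \cite{fimr}. Our way around it is a relative of the doubling argument of Khare, Larsen and Ramakrishna \cite{klr}, and uses the partition property of the random graph \cite{cameron}. The idea that higher layers of class groups can be reached by comparing many twists is due to Smith \cite{smith}, and was carried over to cyclic fields of odd prime degree by Koymans and Pagano \cite{kp}. Congruences among the specializations of a single object over a group ring also drive the recent work on the $2$-converse theorem described in \cite{bt}. We use none of the results of these papers.

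Two questions are not settled here. We prove nothing for $p=2$, where Lemma \ref{chebotarev} fails because of quadratic reciprocity. We also do not know whether the degree $p^{2k}$ can always be lowered to $p^k$.

\section{Selmer groups of twists}\label{S:selmer}

In this section we work modulo $p$-th powers. The main result is Proposition \ref{block}, which produces cyclic fields with a prescribed effect on a Selmer group.

Fix an odd prime $p$ and, for each rational prime $v$, an embedding $\Qbar\hookrightarrow\Qbar_v$. Let $G_v\subset G=\Gal(\Qbar/\Q)$ be the decomposition group. Unless we say otherwise, $K$ and $K'$ are totally real finite Galois extensions of $\Q$. Set $\Delta=\Gal(K/\Q)$ and $R=\F_p[\Delta]$, and write $\epsilon$ for the augmentation. The ring $R$ is self-injective, and every finite $R$-module embeds in a free one.

For a $\Q$-algebra $A$ put $W(A)=A^\times/A^{\times p}$, written additively. Put $K_v=K\otimes\Q_v$ and $K_S=\prod_{v\in S}K_v$. Let $U_v\subset W(K_v)$ be the image of the units, and let $J(K)$ be the restricted product of the $W(K_v)$ with respect to the $U_v$. As $p$ is odd, $J(K)$ is the idele group modulo $p$-th powers.

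\subsection{Selmer groups}

A \emph{character} is a continuous homomorphism $\chi:G\to\F_p$. It cuts out a real field $F_\chi$. We view $\chi$ as an idele class character of $\Q$, with uniformizers corresponding to arithmetic Frobenius elements. Composing with the norm makes it a $\Delta$-invariant character of $J(K)/W(K)$.

\begin{Def}
Define $f_v(\chi)\subset W(K_v)$ to be the product, over the primes $w\mid v$ of $K$, of the following subgroups: the image of the units if $KF_\chi/K$ is unramified at $w$, and the kernel of $\chi$ on $W(K_w)$ if it is ramified. For a finite set $S$ of primes put
\begin{align*}
\Sel^S(\chi)&=\{a\in W(K)\mid a_v\in f_v(\chi)\text{ for all }v\notin S\},\\
Y^S(\chi)&=J(K)\Big/\Big(W(K)+\prod_{v\notin S}f_v(\chi)\Big).
\end{align*}
We omit $S$ when it is empty, and write $Y^S(K,\chi)$ if the field is in doubt.
\end{Def}

The character $\chi$ factors through $Y^S(\chi)$. Suppose that $K\subset K'$, that $S'\supset S$ contains the primes ramified in $K'$, and that $\psi$ is a character vanishing on $G_{K'}$. Then $N_{K'/K}$ induces a map
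\begin{equation}\label{norm}
Y^{S'}(K',\chi)\to Y^S(K,\chi+\psi).
\end{equation}

\begin{Def}
A triple $(K,S,\chi)$ is a \emph{base} if $\chi$ is nonzero on $G_K$, the finite set $S$ contains $p$ and the primes ramified in $KF_\chi$, and the primes above $S$ generate the class group of $K$.
\end{Def}

For a base we have $J(K)=W(K)+W(K_S)+\prod_{v\notin S}U_v$. Hence $\chi$ is nonzero on $W(K_S)$. The group $\Sel^S(\chi)$ is the image $E_S=E_S(K)$ of the $S$-units in $W(K)$.

\begin{Def}
Let $(K,S,\chi)$ be a base. A character $\varphi$ is \emph{admissible} if the primes in $S$ split completely in $F_\varphi$ and the primes ramified in $F_\varphi$ split completely in $K$. It is \emph{invisible} if, in addition,
\begin{enumerate}
\item $W(K_S)\to Y^S(\chi+\varphi)$ is surjective,
\item $E_S\to W(K_\ell)$ is zero for every $\ell$ ramified in $F_\varphi$.
\end{enumerate}
\end{Def}

For admissible $\varphi$, the group $Y^S(\chi+\varphi)$ is generated by $W(K_S)$ and the $W(K_\ell)$ with $\ell$ ramified in $F_\varphi$. So (a) need only be checked on these $W(K_\ell)$. The zero character is invisible.

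\begin{Lem}\label{invisible}
Let $S\subset S'$ be finite sets of primes.
\begin{enumerate}
\item If $\varphi$ is invisible for $(K,S',\chi)$, then the identity map of $W(K_{S'})$ induces a surjection $Y^S(\chi)\to Y^S(\chi+\varphi)$.
\item If $\psi$ is invisible for $(K,S,\chi)$ and $\varphi$ is invisible for $(K,S',\chi+\psi)$, then $\psi+\varphi$ is invisible for $(K,S,\chi)$.
\item Let $(K',S,\chi)$ and $(K,S,\chi+\psi)$ be bases, where $K\subset K'$ and $\psi$ vanishes on $G_{K'}$. Let $\varphi$ be admissible for the first. Suppose that $W(K'_S)$ generates $Y^S(K',\chi+\varphi)$, and that $E_S(K)\to W(K'_\ell)$ is zero for all $\ell$ ramified in $F_\varphi$. Then $\varphi$ is invisible for the second.
\end{enumerate}
\end{Lem}

\begin{proof}
In (a) both groups are generated by $W(K_{S'})$. Suppose $C\in W(K_{S'})$ can be written as $a+f$, with $a\in W(K)$ and $f\in\prod_{v\notin S}f_v(\chi)$. Then $a\in E_{S'}$. So $a$, and with it $f$, vanishes at the primes ramified in $F_\varphi$. At all other primes the local conditions for $\chi$ and $\chi+\varphi$ agree. Hence $C$ is zero in $Y^S(\chi+\varphi)$. Part (b) follows from (a).

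In (c), a prime $\ell$ ramified in $F_\varphi$ splits completely in $K'$. Thus $W(K_\ell)\to W(K'_\ell)$ is injective and the norm $W(K'_\ell)\to W(K_\ell)$ is surjective. Now apply (\ref{norm}).
\end{proof}

\subsection{Auxiliary primes}

Fix a base $(K,S,\chi)$ and a generator $\omega$ of $\mu_p$. Let $\ell\notin S$ split completely in $K(\mu_p)$. Choose a prime $\mathfrak L\mid\ell$ of that field, lying above the prime $\gl$ of $K$. Define $\lg_\ell:\Q_\ell^\times\to\F_p$ by $\lg_\ell(\ell)=0$ and $u^{(\ell-1)/p}\equiv\omega^{\lg_\ell(u)}\pmod{\mathfrak L}$ for units $u$. The maps
$$
\ord_\ell(x)=\sum_{\delta\in\Delta}\ord_\gl(\delta^{-1}x)\,\delta,
\qquad
\log_\ell(x)=\sum_{\delta\in\Delta}\lg_\ell\big((\delta^{-1}x)_\gl\big)\,\delta
$$
give an isomorphism of left $R$-modules $W(K_\ell)\cong R^2$.

\begin{Def}
A \emph{type} is a pair $(\beta,\eta)$ with $\beta\in\Hom_R(E_S,R)$ and $\eta\in W(K_S)$. A \emph{marked prime} of this type consists of $\ell$ and $\mathfrak L$ as above, with $\log_\ell=\beta$ on $E_S$, and an element $\varpi_\ell\in W(K)$ such that
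$$
(\varpi_\ell)_S=\eta,\qquad \ord_\ell(\varpi_\ell)=1,\qquad (\varpi_\ell)_v\in U_v\ \text{ for }v\notin S\cup\{\ell\}.
$$
Its \emph{spin} is $\log_\ell(\varpi_\ell)\in R$.
\end{Def}

\begin{Lem}\label{chebotarev}
Let $\Omega$ be a finite set of distinct primes, each with a marking of some type, and let $x_q,y_q\in R$ for $q\in\Omega$. For any type $(\beta,\eta)$, infinitely many primes $\ell$ have a marking of that type such that
$$
\log_\ell(\varpi_q)=x_q,\qquad \log_q(\varpi_\ell)=y_q\qquad(q\in\Omega).
$$
\end{Lem}

\begin{proof}
The conditions on $\log_\ell$ specify an $R$-linear map from $E'=E_S\oplus\bigoplus_qR\varpi_q$ to $R$. Such a map is determined by its coefficient at $1\in\Delta$. By Kummer theory these conditions therefore specify the Frobenius of $\mathfrak L$ in $K(\mu_p,\sqrt[p]{E'})/K(\mu_p)$.

Let $H$ be the largest abelian extension of $K$ of exponent $p$ unramified outside $S\cup\Omega$. Let $C$ be the idele which is $\eta$ at $S$, is the unit with $\log_q=y_q$ at each $q\in\Omega$, and is trivial elsewhere. By class field theory a suitable $\varpi_\ell$ exists if the Frobenius of $\gl$ in $H/K$ is the Artin symbol of $-C$.

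We have $H\cap K(\mu_p)=K$. As $\mu_p\not\subset K$, no field $K(\mu_p,\sqrt[p]a)$ with $0\ne a\in W(K)$ is abelian over $K$. So $H(\mu_p)$ and $K(\mu_p,\sqrt[p]{E'})$ are linearly disjoint over $K(\mu_p)$. The Chebotarev theorem gives infinitely many $\mathfrak L$ of degree one satisfying both conditions.
\end{proof}

\begin{Lem}\label{spin}
For each type there are an $s\in R$ and a finite set of primes $\Omega_0$ with the following property. Whenever $\Omega$ is disjoint from $\Omega_0$, Lemma \ref{chebotarev} holds with the extra requirement that $\ell$ have spin $s$.
\end{Lem}

\begin{proof}
Suppose not. Going through the elements $s\in R$ in turn, we find pairwise disjoint sets $\Omega_s$, and conditions at $\Omega_s$, which only finitely many primes satisfy with spin $s$. Only finitely many primes can then satisfy all of these conditions together. This contradicts Lemma \ref{chebotarev} for $\bigcup_s\Omega_s$.
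\end{proof}

\subsection{Modifying the Selmer group}

\begin{Prop}\label{block}
Let $(K,S,\chi)$ be a base, and let $\eta_0\in W(K_S)$ satisfy $\chi(\eta_0)=1$. Let $m\ge0$. For $1\le k\le m$ let $\beta_k\in\Hom_R(E_S,R)$, and let $\eta_k\in W(K_S)$ satisfy $\chi(\eta_k)=0$. There is a nonzero admissible $\varphi$ with the following properties.
\begin{enumerate}
\item If $\ell$ ramifies in $F_\varphi$, then $\chi(\Frob_\ell)=1$ and $\bigcap_k\ker\beta_k$ maps to zero in $W(K_\ell)$.
\item For such $\ell$, the image of $W(K_\ell)$ in $Y^S(\chi+\varphi)$ lies in that of $\sum_{k=0}^mR\eta_k$.
\item There is an $R$-linear isomorphism $\iota:E_S\to\Sel^S(\chi+\varphi)$, equal to the identity on $\bigcap_k\ker\beta_k$, such that
$$
\iota(a)_S=a_S+\sum_{k=1}^m\beta_k(a)\eta_k.
$$
\end{enumerate}
In particular $\varphi$ is invisible if $m=0$.
\end{Prop}

\begin{proof}
Consider the $2m+1$ types
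$$
A_k=(\beta_k,-\eta_0),\qquad B_k=(0,\eta_k-\eta_0),\qquad C=(0,-\eta_0),
$$
treated as distinct labels even if some of them coincide. For each label $\tau$ let $s_\tau$ be given by Lemma \ref{spin}. Let $I$ be a set with $p$ elements of each label, and single out elements $a_k,b_k,c$ with labels $A_k,B_k,C$.

Define two $I\times I$ matrices over $R$. The $(i,j)$ entry of $L_0$ is $s_\tau$ if $i$ and $j$ have the same label $\tau$, and is zero otherwise. The matrix $L_1$ has entry $1$ at each $(a_k,b_k)$, entry $-1$ at each $(a_k,c)$, and zeros elsewhere. Put $L=L_0+L_1$. The rows of $L$ sum to zero. Since $L_0^2=0$ and $L_1(1+L_0)L_1=0$, the matrix $1-L$ is invertible, with
\begin{equation}\label{inverse}
(1-L)^{-1}=(1+L_0)+(1+L_0)L_1(1+L_0).
\end{equation}
By Lemma \ref{spin} we can choose distinct marked primes $\ell_i$ of the assigned types, one after another and avoiding all the sets $\Omega_0$, so that
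$$
\log_{\ell_j}(\varpi_{\ell_i})=L_{ij}\qquad(i,j\in I).
$$

Let $\varphi$ be the Dirichlet character $\sum_j\lg_{\ell_j}$. A prime $q\in S$ lies in $E_S$, so $\lg_{\ell_j}(q)$ depends only on the label of $j$. Thus $\varphi(q)=0$, and $\varphi$ is admissible. The relation $\chi(\varpi_{\ell_i})=0$ gives $\chi(\Frob_{\ell_i})=1$, and (a) follows.

The restriction of $\varphi$ to $\Q_{\ell_j}^\times$ is $e_j\ord-\lg_{\ell_j}$ for some $e_j\in\F_p$. The relation $\varphi(\varpi_{\ell_i})=0$ gives $e_i=\sum_j\epsilon(L_{ij})=0$. Hence $f_{\ell_j}(\chi+\varphi)$ is the kernel of $\ord_{\ell_j}-\log_{\ell_j}$. Put
$$
\partial=(\ord_{\ell_j}-\log_{\ell_j})_j:J(K)\to R^I.
$$
For a row vector $x\in R^I$ put $\varpi(x)=\sum_ix_i\varpi_{\ell_i}$, so that $\partial\varpi(x)=x(1-L)$. Given $w\in W(K_{\ell_j})$, choose $x$ with $\partial\varpi(x)=\partial w$. Then $w-\varpi(x)$ satisfies the local conditions outside $S$, and its component at $S$ lies in $\sum_kR\eta_k$. This proves (b).

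The elements of $\Sel^S(\chi+\varphi)$ are the sums $\iota(a)=a+\varpi(x)$ with $a\in E_S$ and $x(1-L)=u$, where $u_j=\log_{\ell_j}(a)$. The row $u$ and the column $\eta=((\varpi_{\ell_i})_S)_i$ are constant on each label. Therefore $uL_0=0$, $L_0\eta=0$ and $u\eta=0$. By (\ref{inverse}),
$$
\varpi(x)_S=u(1-L)^{-1}\eta=uL_1\eta=\sum_k\beta_k(a)\eta_k,
$$
which proves (c).
\end{proof}

\begin{Cor}\label{modify}
Let $\chi$ be nonzero on $G_K$, let $Q$ be a finite set of primes which split completely in $KF_\chi$, and let $o:\Sel^Q(\chi)\to R^Q$ be $R$-linear. There are a character $\chi'$, nonzero on $G_K$, and an $R$-linear isomorphism $\ker(o)\to\Sel(\chi')$ which is the identity on $\ker(o)\cap\Sel(\chi)$. We may require that $\chi'=\chi$ on $G_v$ for all $v$ in a given finite set.
\end{Cor}

\begin{proof}
Choose a base $(K,S,\chi)$ with $S$ containing $Q$ and the given set. For $q\in Q$, a choice of prime above $q$ defines $\ord_q:W(K_q)\to R$, with kernel $f_q(\chi)$. Pick $\eta_q\in W(K_q)$ with $\ord_q(\eta_q)=1$, and extend $o_q-\ord_q$ to an $R$-linear map $\beta_q:E_S\to R$. Apply Proposition \ref{block} and put $\chi'=\chi+\varphi$. Then $\iota(a)$ satisfies the local conditions at $S$ exactly when $a\in\Sel^Q(\chi)$ and $o(a)=0$.
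\end{proof}

\section{Lifting problems}

We now pass from $K^\times/K^{\times p}$ to the multiplicative group of $KF_\chi$. Put $\co=\Z_{(p)}[\zeta]$, a discrete valuation ring with uniformizer $\lambda=\zeta-1$.

\subsection{Twisted multiplicative groups}\label{twisted}

Let $\chi$ be nonzero on $G_K$, and let $\sigma\in\Gal(F_\chi/\Q)$ satisfy $\chi(\sigma)=1$. For $A=K$, $K_v$ or $K_S$ put
$$
T_\chi(A)=\big((A\otimes F_\chi)^\times/A^\times\big)\otimes\Z_{(p)}.
$$
This is an $\co[\Delta]$-module, written additively, on which $\zeta$ acts as $\sigma$. The norm gives a map $N:T_\chi(A)\to W(A)$.

Let $D_{\chi,v}$ be the group of divisors of $KF_\chi$ above $v$, taken modulo the $\sigma$-invariant divisors and tensored with $\Z_{(p)}$. It is free over $\co$. Write $T^0_\chi(K_v)$ for the kernel of the surjection $\dv:T_\chi(K_v)\to D_{\chi,v}$. Put $D_\chi=\bigoplus_vD_{\chi,v}$, and let $X_\chi$ be the cokernel of $\dv:T_\chi(K)\to D_\chi$. This is a quotient of the $p$-class group of $KF_\chi$.

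\begin{Lem}\label{basic}
The module $T_\chi(K)$ is torsion free, and the following hold.
\begin{enumerate}
\item The kernel of $N$ is $\lambda T_\chi(A)$, and $NT^0_\chi(K_v)=f_v(\chi)$.
\item An element of $W(K)$ lies in $NT_\chi(K)$ if it lies in $NT_\chi(K_v)$ for all $v$.
\item The map $N$ induces an isomorphism $X_\chi/\lambda X_\chi\cong\ker(\chi:Y(\chi)\to\F_p)$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $x^{\sigma-1}\in K^\times$ then $x^{\sigma-1}\in\mu_p(K)=1$, which gives the first claim. The description of $\ker N$ is Hilbert's Theorem 90. The rest of (a) is checked separately at split, inert and ramified primes. Part (b) is the Hasse norm theorem. By (a) we have $D_{\chi,v}/\lambda\cong NT_\chi(K_v)/f_v(\chi)$. The map in (c) is then injective by (b). It is surjective because the kernel of $\chi$ on $J(K)$ is generated by $W(K)$ and the norms of ideles.
\end{proof}

For a subfield $k$ of $\Qbar$, or for $k=\Q_v$, the map $a\otimes b\mapsto(a\sigma^ib)_i$ identifies $k\otimes F_\chi$ with the algebra of functions $x:\F_p\to\bar k$ such that $g(x(i))=x(i+\chi(g))$ for all $g\in G_k$. This algebra, with its action of $\sigma$, depends only on $\chi|_{G_k}$. We use this to identify $T_\chi(K_v)=T_{\chi'}(K_v)$ and $D_{\chi,v}=D_{\chi',v}$ whenever $\chi=\chi'$ on $G_v$.

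Now let $F/\Q$ be abelian of exponent $p$ and linearly disjoint from $KF_\chi$. Put $K'=KF$ and $\Psi=\Gal(K'/K)=\Gal(F/\Q)$. For a character $\psi$ of $\Psi$ we have in the same way $K'\otimes F_\chi=K'\otimes F_{\chi+\psi}$. The norm from $K'$ to $K$ therefore defines an $\co$-linear \emph{specialization}
$$
\spe_\psi:T_\chi(K')\to T_{\chi+\psi}(K),
$$
and similar local maps. These take $T^0$ into $T^0$, and satisfy
\begin{equation}\label{special}
N\circ\spe_\psi=N_{K'/K}\circ N,\qquad \spe_\psi\circ\tau=\zeta^{\psi(\tau)}\spe_\psi\quad(\tau\in\Psi).
\end{equation}
If $v$ splits completely in $F$, the fixed embedding $F\to\Q_v$ singles out a factor $K_v$ of $K'_v$. Its inclusion $\nu:T_\chi(K_v)\to T_\chi(K'_v)$ satisfies $\spe_\psi\circ\nu=\mathrm{id}$ for every $\psi$.

\subsection{The lifting theorem}

Maps are applied to $r$-tuples one coordinate at a time.

\begin{Def}
A \emph{lifting problem} consists of a base $(K,S,\chi)$, a tuple $\pi\in E_S^r$ whose coordinates are linearly independent over $R$, and a tuple $t\in T_\chi(K_S)^r$ with $Nt=\pi_S$. A \emph{solution of depth $n\ge1$} consists of an invisible character $\varphi$ and a tuple $\alpha\in T_{\chi+\varphi}(K)^r$ such that
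$$
N\alpha=\pi,\qquad \alpha_S\equiv t\pmod{\lambda^n},\qquad \dv(\alpha_v)\equiv0\pmod{\lambda^n}\ \text{ for }v\notin S.
$$
\end{Def}

\begin{Thm}\label{lifting}
Every lifting problem has a solution of every depth.
\end{Thm}

Given a solution of depth $n$, we can choose $c_v\in T_{\chi+\varphi}(K_v)^r$, almost all zero, such that $\alpha_v-\lambda^nc_v$ equals $t_v$ for $v\in S$ and lies in $(T^0)^r$ for $v\notin S$. We call $C=(Nc_v)_v\in J(K)^r$ an \emph{error} of the solution. It is killed by $\chi+\varphi$, since its components are local norms.

\begin{Lem}\label{improve}
If a solution of depth $n$ has an error which vanishes in $Y^S(\chi+\varphi)^r$, then there is a solution of depth $n+1$.
\end{Lem}

\begin{proof}
Write $C=a+f$, with $a$ global and $f$ in the local conditions outside $S$. By Lemma \ref{basic}, $a$ is everywhere a local norm, so $a=N\beta$ for some $\beta\in T_{\chi+\varphi}(K)^r$. By the same lemma $c_v-\beta_v$ is divisible by $\lambda$ for $v\in S$, and is divisible by $\lambda$ modulo $T^0$ for $v\notin S$. Replace $\alpha$ by $\alpha-\lambda^n\beta$.
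\end{proof}

Let $\eta_0\in W(K_S)$ satisfy $\chi(\eta_0)=1$. We say that a solution is \emph{$\eta_0$-confined} if it has an error whose class in $Y^S(\chi+\varphi)^r$ lies in the image of $(R\eta_0)^r$. The next proposition will be proved in \S\ref{enlarging}.

\begin{Prop}\label{step}
Let $\cP$ be a lifting problem, let $\eta_0$ be as above, and let $n\ge1$. There is a lifting problem $\cP'$ over a field $K'\supset K$, with an element $\eta_0'$ of the same kind, such that
\begin{enumerate}
\item if $\cP'$ has a solution of depth $n$, then $\cP$ has an $\eta_0$-confined solution of depth $n$;
\item if $\cP'$ has an $\eta_0'$-confined solution of depth $n$, then $\cP$ has a solution of depth $n+1$.
\end{enumerate}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{lifting}]
By Lemma \ref{basic} every problem has a solution of depth $1$, with $\varphi=0$. Suppose that all problems, over all fields, have solutions of depth $n$. By Proposition \ref{step}(a) they all have $\eta_0$-confined solutions of depth $n$, for every choice of $\eta_0$. By (b) they all have solutions of depth $n+1$.
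\end{proof}

\subsection{Enlarging the field}\label{enlarging}

We first construct $\cP'$. List the elements of $W(K_S)^r$ killed by $\chi$ as $B_1,\dots,B_m$. By class field theory each $B_k$ is the sum of a global element and the norm of an idele. Hence there are a finite set $S_0\supset S$ and elements $b_k\in T_\chi(K_{S_0})^r$ with
\begin{equation}\label{bk}
Nb_k=B_k\quad\text{in }Y^S(\chi)^r.
\end{equation}
Extend $t$ to $S_0$ by choosing $t_v\in T^0_\chi(K_v)^r$ with $Nt_v=\pi_v$ for $v\in S_0\smallsetminus S$.

Put $K_0=K$, and represent $\pi$ by a tuple $\pi^{(0)}$ of $S$-units. Suppose that we have a base $(K_{k-1},S_{k-1},\chi)$ and a tuple $\pi^{(k-1)}$ of $S_{k-1}$-units, and that the primes above $S_0$ split completely in $K_{k-1}/K$. Choose an element of $W((K_{k-1})_S)$ with norm $\eta_0$. With this element and no maps $\beta$, Proposition \ref{block} gives a nonzero invisible character $\psi_k$. Set $K_k=K_{k-1}F_{\psi_k}$. Invisibility shows that $\pi^{(k-1)}$ is everywhere a local norm from $K_k$, so it is the norm of a tuple $\pi^{(k)}$ of elements of $K_k^\times$. Choose $S_k\supset S_{k-1}$ so that $(K_k,S_k,\chi)$ is a base and $\pi^{(k)}$ consists of $S_k$-units.

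By Proposition \ref{block} and (\ref{norm}), each $\psi_k$ is invisible for $(K,S_0,\chi)$, and
\begin{equation}\label{small}
W(K_\ell)\subset R\eta_0\quad\text{in }Y^S(K,\chi+\psi_k)\qquad\text{if $\ell$ ramifies in }F_{\psi_k}.
\end{equation}

Put $K'=K_m$, $\Psi=\Gal(K'/K)$ and $R'=\F_p[\Delta\times\Psi]$. Let $\tau_1,\dots,\tau_m$ be the basis of $\Psi$ dual to the $\psi_k$. Choose $\eta_0'\in W(K'_S)$ with norm $\eta_0$. Define
$$
t'=\nu(t)+\lambda^{n-1}\sum_{k=1}^m(\tau_k-1)\nu(b_k)\ \in\ T_\chi(K'_{S_0})^r.
$$
By (\ref{special}),
\begin{equation}\label{options}
\spe_{\psi_k}(t')=t+\lambda^nb_k.
\end{equation}

\begin{Lem}\label{prepare}
There are a character $\varphi_0$, admissible for $(K',S_m,\chi)$, and a tuple $\pi'\in W(K')^r$ with the following properties.
\begin{enumerate}
\item For $\psi=0,\psi_1,\dots,\psi_m$, the character $\varphi_0$ is invisible for $(K,S_m,\chi+\psi)$.
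\item The coordinates of $\pi'$ are independent over $R'$, and $N_{K'/K}\pi'=\pi$.
\item We have $\pi'_{S_0}=Nt'$, and $\pi'$ satisfies the local conditions for $\chi+\varphi_0$ at all $v\notin S_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $K'/K$ is Galois and $\mu_p\not\subset K'$, the map $W(K)\to W(K')$ is injective. The coordinates of $\pi^{(m)}$ are independent over $R'$. Indeed, a nonzero module of relations would contain a nonzero relation fixed by the $p$-group $\Psi$, and this would be an $R$-linear relation among the coordinates of $\pi$. So there are $R'$-linear maps $\gamma_j:E_{S_m}(K')\to R'$ with $\gamma_j(\pi^{(m)}_i)=\delta_{ij}$.

At $S_0$ the $\Psi$-module $W(K'_{S_0})$ is induced, and $Nt'-\pi^{(m)}$ has norm zero. Outside $S_0$ the divisor of $\pi^{(m)}$ has norm zero. Hence there are $\eta_{jk}\in W(K'_{S_m})$ such that
$$
\pi_j^{(m)}+\sum_k(\tau_k-1)\eta_{jk}
$$
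equals $Nt'_j$ at $S_0$ and is a unit at $S_m\smallsetminus S_0$.

We can also arrange that $\chi(\eta_{jk})=0$. To see this, let $\ell$ ramify in $F_{\psi_k}$. It splits completely in $K$ and in every $F_{\psi_i}$ with $i\ne k$. A uniformizer $x$ at one prime of $K'$ above $\ell$ therefore has $\chi(x)=\chi(\Frob_\ell)=1$, while $(\tau_k-1)x$ is a unit. So we may add any multiple of $x$ to $\eta_{jk}$.

Apply Proposition \ref{block} to the base $(K',S_m,\chi)$, the maps $\beta_{jk}=(\tau_k-1)\gamma_j$ and the elements $\eta_{jk}$. Let $\varphi_0$ and $\iota$ be the result, and put $\pi'=\iota(\pi^{(m)})$. Then (c) holds. The $\beta_{jk}$ vanish on $E_{S_m}(K)$, which is fixed by $\Psi$. This gives (a), by Lemma \ref{invisible}(c). It also gives $N_{K'/K}\pi'=\iota(\pi)=\pi$, and hence (b).
\end{proof}

Choose $S'\supset S_m$ so that $(K',S',\chi+\varphi_0)$ is a base. Extend $t'$ to $S'$ by choosing, for $v\in S'\smallsetminus S_0$, tuples in $T^0$ with norm $\pi'_v$. This base, together with $\pi'$ and $t'$, is the problem $\cP'$.

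Let $(\varphi',\alpha')$ be a solution of $\cP'$ of depth $n$, with error $C'$. Put
$$
\phi=\varphi_0+\varphi',\qquad \chi_k=\chi+\psi_k+\phi,\qquad \alpha_k=\spe_{\psi_k}(\alpha')\in T_{\chi_k}(K)^r.
$$
By Lemma \ref{invisible}(b),(c), the character $\phi$ is invisible for $(K,S_m,\chi+\psi)$ when $\psi=0,\psi_1,\dots,\psi_m$. Therefore $\psi_k+\phi$ is invisible for $(K,S_0,\chi)$, and so also for $(K,S,\chi)$. By (\ref{special}) and (\ref{options}), the pair $(\psi_k+\phi,\alpha_k)$ is a solution of $\cP$ of depth $n$ with error $N_{K'/K}C'+Nb_k$. By (\ref{bk}) and Lemma \ref{invisible}(a), the class of this error is
\begin{equation}\label{error}
N_{K'/K}C'+B_k\quad\text{in }Y^S(\chi_k)^r.
\end{equation}
The idele $N_{K'/K}C'$ does not depend on $k$.

We now prove Proposition \ref{step}(a). Since $W(K_S)$ generates $Y^S(\chi+\phi)$, we may write
$$
N_{K'/K}C'=a+C+f,
$$
with $a$ global, $C\in W(K_S)^r$, and $f$ in the local conditions for $\chi+\phi$ outside $S$. The primes ramified in $F_\phi$ split completely in $K'$. Hence these local conditions agree with those for $\chi_k$, except at the primes $\ell$ ramified in $F_{\psi_k}$. For such $\ell$ we have $W(K_\ell)\subset R\eta_0$ in $Y^S(\chi_k)$, by (\ref{small}) and Lemma \ref{invisible}(a). Thus, for every $k$, the class (\ref{error}) is congruent to $C+B_k$ modulo $(R\eta_0)^r$. Choose $k$ with $B_k=\chi(C)\eta_0-C$.

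For (b), take $C'$ to have its class in the image of $(R'\eta_0')^r$. By (\ref{norm}) there is a single $C\in(R\eta_0)^r$ which represents $N_{K'/K}C'$ in every $Y^S(\chi_k)^r$. Since $\chi_k$ kills (\ref{error}) and agrees with $\chi$ on $W(K_S)$, we have $\chi(C)=0$. Choose $k$ with $B_k=-C$ and apply Lemma \ref{improve}. This completes the proof of Proposition \ref{step}.

\section{Principalization}

\subsection{The main theorem}

The following theorem will be proved in \S\ref{main proof}.

\begin{Thm}\label{main}
Let $K$ be any totally real number field, let $\ga$ be an ideal of $K$ whose class has odd order $n$, and let $\Sigma$ be a finite set of primes. There is a finite abelian extension $F/\Q$ such that
\begin{enumerate}
\item $\ga$ becomes principal in $KF$;
\item $F$ is a compositum of cyclic fields whose degrees are primes dividing $n$, and every prime in $\Sigma$ splits completely in $F$;
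\item if $K/\Q$ is Galois, then $[F:\Q]$ divides $n^2$.
\end{enumerate}
\end{Thm}

\begin{Cor}
Let $p$ be odd, and let $\Q^{(p)}$ be the compositum of all cyclic extensions of $\Q$ of degree $p$. For every totally real number field $K$, the Picard group of the ring of integers of $K\Q^{(p)}$ has no element of order $p$.
\end{Cor}

\begin{proof}
This group is the direct limit of the class groups of the subfields of finite degree, all of which are totally real.
\end{proof}

\subsection{Persistence of relations}

We return to the assumption that $K/\Q$ is Galois. Theorem \ref{lifting} controls only those elements which generate free modules. The lemma below gives the weaker information that we need about the others. For an $\co$-linear map $h$ between $\co[\Delta]$-modules, put $\Tr(h)=\sum_{\delta\in\Delta}\delta h\delta^{-1}$.

\begin{Lem}\label{persist}
Let $(K,S,\chi)$ be a base, and let $Q\subset S$ consist of primes which split completely in $KF_\chi$. Let $\cE\subset T_\chi(K)$ be a finitely generated $\co[\Delta]$-submodule with $\dv(\cE)\subset D_Q=\bigoplus_{q\in Q}D_{\chi,q}$. Let $\varphi$ be invisible and put $\chi'=\chi+\varphi$. Then the composition
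$$
\cE\xrightarrow{\dv}D_Q\to X_{\chi'}
$$
equals $\lambda\Tr(h)$ for some $\co$-linear map $h:\cE\to X_{\chi'}$.
\end{Lem}

\begin{proof}
Let $\co(\chi')$ be $\co$ with $g\in G$ acting by $\zeta^{-\chi'(g)}$. Let $\mathbf J$ and $\mathbf C$ be the direct limits of the idele groups and of the idele class groups of all number fields. By Hilbert's Theorem 90, $(\co(\chi')\otimes\Qbar^\times)^{G_K}=T_{\chi'}(K)$. Since $H^1(G_K,\mathbf C)=0$, the group $(\co(\chi')\otimes\mathbf C)^{G_K}$ is the analogous quotient of the idele class group of $KF_{\chi'}$, and it maps onto $X_{\chi'}$. Put
$$
\Lambda=\Hom_\co(\cE,\co(\chi')),\qquad \mathbf T=\Lambda\otimes\Qbar^\times,\qquad V=\mathbf T[\lambda].
$$
A $G_K$-invariant element of $\Lambda\otimes\mathbf C$ then determines an $\co$-linear map $\cE\to X_{\chi'}$, compatibly with the action of $\Delta$. As a $G_K$-module $V$ is a sum of copies of $\mu_p$.

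The group $\mathbf T$ has a second action of $G$, defined using $\chi$ in place of $\chi'$. Write $d$ for the coboundary of the first action and $d_0$ for that of the second. The two actions agree on $V$, and they agree on $G_v$ for $v\in S$. The inclusion of $\cE$ is an element $u_0\in\mathbf T$ with $d_0u_0=0$, and its valuation is zero at all finite places not above $Q$. Choose $y_0\in\mathbf T$ with $\lambda^2y_0=u_0$, and put $z=d_0y_0$ and $a=\lambda z$. These cochains are unramified outside $S$. We have $a\in Z^1(G,V)$ and
$$
dz=-\varphi\cup a.
$$
If $\ell$ ramifies in $F_\varphi$, then $N\cE\subset E_S$ vanishes at $\ell$, so $u_0$ is divisible by $\lambda$ over $\Q_\ell$. As $G_\ell$ acts trivially on $V$, it follows that $a|_{G_\ell}=0$.

Next we write $\varphi$ as a corestriction from $K$. We have
$$
J(K)/(W(K)+W(K_S))=\Big(\prod_{v\notin S}U_v\Big)\Big/E_S.
$$
Choose one prime of $K$ above each $\ell$ ramified in $F_\varphi$. Consider the character of $\prod U_v$ which equals $\varphi$ at the chosen primes and is zero at all others. It kills $E_S$, by invisibility. So it is an idele class character of $K$, trivial above $S$, and its restriction to the ideles of $\Q$ is $\varphi$. By Shapiro's lemma it gives a cocycle $\theta\in Z^1(G,R)$ with $\epsilon\theta=\varphi$.

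For each $v$ there is a cochain $\xi_v\in C^1(G_v,R\otimes V)$ with $d\xi_v=\theta\cup a$.
\begin{itemize}
\item If $v\in S$, write $\theta|_{G_v}=d\rho_v$ with $\rho_v\in R$, and take $\xi_v=\rho_v\cup a$. For $v\in Q$ we take $\rho_v=0$.
\item If $v$ ramifies in $F_\varphi$, take $\xi_v=0$.
\item Otherwise $\theta$ and $a$ are unramified, and we take $\xi_v$ unramified.
\end{itemize}
By Shapiro's lemma and the Hasse principle for the Brauer group of $K$, there is a global cochain $\xi$ with $d\xi=\theta\cup a$. We may take $\xi_v=\xi$ for almost all $v$. The cochain $z'=z+\epsilon\xi$ satisfies $dz'=0$ and $\lambda z'=a$.

We claim that on each $G_v$ we can write
\begin{equation}\label{local form}
z'=dy_v+\epsilon x_v,\qquad y_v\in\Lambda\otimes\Qbar_v^\times,\quad x_v\in Z^1(G_v,R\otimes V),
\end{equation}
where $y_v=y_0$ for $v\in Q$ and $y_v$ has valuation zero for $v\notin Q$. If $v\in S$, take $x_v=\xi-\xi_v$ and $y_v=(1+\epsilon(\rho_v)\lambda)y_0$, with $\epsilon(\rho_v)$ lifted to $\Z$. If $v$ ramifies in $F_\varphi$, then $z'|_{G_v}$ has values in $V$ and $G_v$ acts trivially on $R$, so we take $y_v=0$ and $x_v=1\otimes z'$. In the remaining case take $x_v=\xi-\xi_v$. Then $z+\epsilon\xi_v$ is an unramified cocycle in $\Lambda\otimes\mu_{p^\infty}$, and it is a coboundary there because $\Frob_v-1$ is surjective on this group. At the real place $z'$ is a coboundary since $p$ is odd.

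For almost all $v$ we have $x_v=0$, and $y_v$ is a unit defined over the completion of a fixed number field on whose Galois group $z'$ vanishes. By Shapiro's lemma the relations (\ref{local form}) are therefore the components of a relation
$$
z'=dy+\epsilon x,\qquad y\in\Lambda\otimes\mathbf J,\quad x\in Z^1(G,\Z[\Delta]\otimes\Lambda\otimes\mathbf J),\quad\lambda x=0.
$$
The element $\lambda^2y$ is $G$-invariant. It equals $u_0$ at $Q$ and has valuation zero elsewhere, so the map $\cE\to X_{\chi'}$ which it determines is the one in the statement.

Now pass to $\mathbf C$, where $z'$ becomes zero. The cocycle $d(1\otimes y)+x$ then has values in $I\otimes\Lambda\otimes\mathbf C$, where $I\subset\Z[\Delta]$ is the augmentation ideal. Put $\Gamma=\Gal(KF_{\chi'}/\Q)$. The Tate--Nakayama theorem \cite{tate} gives, functorially in a $\Gamma$-lattice $M$,
$$
H^1(G,M\otimes\mathbf C)\cong\hat H^{-1}(\Gamma,M)\subset M_\Gamma.
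$$
For $M=I\otimes\Lambda$ this group is killed by $\lambda$, because an element of $\Gamma$ acts on $M$ as $\zeta$. Hence $d(1\otimes\lambda y)$ is the coboundary of an element of $I\otimes\Lambda\otimes\mathbf C$. So $\lambda y$ is the augmentation of a $G$-invariant element of $\Z[\Delta]\otimes\Lambda\otimes\mathbf C$. In other words $\lambda y=\sum_\delta\delta w$ for some $G_K$-invariant $w\in\Lambda\otimes\mathbf C$. Let $h$ be the map determined by $w$.
\end{proof}

\subsection{Construction of units}

Call $\pi\in W(K)$ \emph{free} if $R\pi\cong R$. Suppose that a prime $q$ splits completely in $KF_\chi$ and lies below a principal prime $(x)$ of that field. There are infinitely many such $q$. Put $\pi_q=Nx$. For a finite set $Q$ of these primes, taking valuations at $Q$ shows that the $\pi_q$ are free and that
\begin{equation}\label{principal}
\Sel^Q(\chi)=\Sel(\chi)\oplus\bigoplus_{q\in Q}R\pi_q.
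\end{equation}

\begin{Prop}\label{units}
Let $\chi$ be nonzero on $G_K$ and let $\pi\in\Sel(\chi)$ be free. There is a character $\chi'$ such that $\pi$ is the product of a unit and a $p$-th power in $KF_{\chi'}$. We may require that $\chi'=\chi$ on $G_v$ for all $v$ in a given finite set.
\end{Prop}

\begin{proof}
Write $\Sel(\chi)=R\pi\oplus B$. Take the set $Q$ in (\ref{principal}) so large that $B$ embeds in $R^Q$. Let $o$ be this embedding on $B$, and zero on $\pi$ and the $\pi_q$. By Corollary \ref{modify} we may assume, after changing $\chi$, that $\Sel(\chi)$ is a free $R$-module with a basis $\pi_1=\pi,\pi_2,\dots,\pi_r$.

Choose a new finite set $Q$ of primes, split completely in $KF_\chi$, such that $D_Q\to X_\chi$ is surjective. The module $D_Q$ is free over $\co[\Delta]$. Let $\cE\subset T_\chi(K)$ be the preimage of $D_Q$. Since $T_\chi(K)/\cE\cong\bigoplus_{v\notin Q}D_{\chi,v}$ is free over $\co$, Lemma \ref{basic} shows that $N$ identifies $\cE/\lambda\cE$ with $\Sel^Q(\chi)$. Put $A=\Q(\zeta)[\Delta]$. As $KF_\chi$ is totally real, Dirichlet's unit theorem shows that $\cE$ is finitely generated and that
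$$
\cE\otimes\Q\cong A^{|Q|+1}.
$$

Lifts of the $\pi_j$ to $\cE$ span a free $\co[\Delta]$-module $\Pi$ with $\cE/\Pi$ torsion free. On taking $\co$-duals we see that $\Pi$ is a direct summand, say $\cE=\Pi\oplus\cE_0$. The kernel of $\dv:\cE/\lambda\cE\to D_Q/\lambda D_Q$ is $\Sel(\chi)=\Pi/\lambda\Pi$. So $\dv$ identifies $\cE_0$ with a submodule of $D_Q$ which is a direct summand over $\co$.

The order $\End_{\co[\Delta]}(D_Q)$ lies in a maximal order $\cM$ of $\End_A(D_Q\otimes\Q)$, and every $\cM$-lattice is projective \cite[\S\S10, 21]{reiner}. The elements of $\cM$ with image in $\cE_0\otimes\Q$ form a right ideal with torsion-free quotient. This ideal is therefore generated by an idempotent $e\in\cM$, whose image is $\cE_0\otimes\Q$. The kernel of $e$ is isomorphic to $A^{r-1}$. Choose an $A$-basis $d_2,\dots,d_r\in\lambda D_Q$ of this kernel, and set $d_1=0$. The module
$$
D'=\cE_0\oplus\bigoplus_{j\ge2}\co[\Delta]d_j
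$$
has finite index in $D_Q$, so we can fix an integer $s\ge0$ with $\lambda^s\cM D_Q\subset D'$. For any $g\in\cM$, applying the unit $1-\lambda ge\in\cM^\times$ to this inclusion gives
\begin{equation}\label{robust}
\lambda^sD_Q\subset(1-\lambda g)\cE_0+\sum_j\co[\Delta]d_j.
\end{equation}

Choose a base $(K,S,\chi)$ with $S$ containing $Q$ and the given finite set. Since $\pi_j\in\Sel(\chi)$ and $d_j\in\lambda D_Q$, there are $t_j\in T_\chi(K_S)$ with $Nt_j=(\pi_j)_S$ and $\dv(t_j)=d_j$. Apply Theorem \ref{lifting} with depth $s+1$. We obtain an invisible $\varphi$ and, with $\chi'=\chi+\varphi$, elements $\alpha_j\in T_{\chi'}(K)$ such that
$$
N\alpha_j=\pi_j,\qquad \dv(\alpha_j)\equiv d_j\pmod{\lambda^{s+1}D_{\chi'}}.
$$

We claim that $\lambda^sX_{\chi'}=0$. By Lemmas \ref{invisible}(a) and \ref{basic}(c) there is a surjection $X_\chi/\lambda\to X_{\chi'}/\lambda$ compatible with the maps from $D_Q$. So $D_Q\to X_{\chi'}$ is surjective. Apply Lemma \ref{persist} to $\cE_0$, lift the resulting $h$ to a map $\cE_0\to D_Q$, and extend this to an $\co$-linear endomorphism of $D_Q$. Then $g=\Tr(h)$ lies in $\cM$, and $(1-\lambda g)\cE_0$ maps to zero in $X_{\chi'}$. Each $d_j$ maps into $\lambda^{s+1}X_{\chi'}$. By (\ref{robust}) we have $\lambda^sX_{\chi'}\subset\lambda^{s+1}X_{\chi'}$, and the claim follows since $X_{\chi'}$ is finite.

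As $\dv(\alpha_1)\in\lambda^{s+1}D_{\chi'}$, the claim shows that $\dv(\alpha_1)=\lambda\,\dv(\beta)$ for some $\beta\in T_{\chi'}(K)$. The element $\alpha_1-\lambda\beta$ has norm $\pi$ and divisor zero. After multiplication by an integer congruent to $1$ modulo $p$, it is represented by some $x\in(KF_{\chi'})^\times$ whose ideal is $\sigma$-invariant. The norm of $x$ to $K$ represents $\pi$, and it generates the same ideal as $x^p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{main proof}

We may treat the primary components of the class of $\ga$ separately, so assume that $n=p^k$.

Suppose first that $K/\Q$ is Galois and $k=1$. Write $\ga^p=(c)$. Choose a prime $\ell\notin\Sigma$ which splits completely in the Galois closure of the field generated over $K(\mu_p)$ by the $p$-th roots of $c$ and of the primes in $\Sigma$. Let $\chi_0$ be a nonzero character of conductor $\ell$. Then $\chi_0$ is nonzero on $G_K$, it vanishes on $G_v$ for $v\in\Sigma$, and $c\in\Sel(\chi_0)$.

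Apply Corollary \ref{modify} with $Q=\{q\}$ as in (\ref{principal}) and $o=0$. This gives a character $\chi$ and an isomorphism
$$
\Sel(\chi_0)\oplus R\pi_q\cong\Sel(\chi)
$$
which is the identity on $\Sel(\chi_0)$. Let $\pi$ be the image of $\pi_q$. Both $\pi$ and $\pi+c$ are free elements of $\Sel(\chi)$. By Proposition \ref{units} there are cyclic fields $F_1$ and $F_2$ of degree $p$, in which $\Sigma$ splits completely, such that $\pi$ is a unit times a $p$-th power in $KF_1$ and $\pi+c$ is one in $KF_2$. Hence $c$ is a unit times a $p$-th power in $KF_1F_2$, and $\ga$ is principal in this field.

For general $k$, apply this to $\ga^{p^{k-1}}$. The field $KF_1F_2$ is again totally real and Galois, and the class of $\ga$ there has order dividing $p^{k-1}$. By induction $\ga$ becomes principal after composition with at most $2k$ cyclic fields of degree $p$. This proves the theorem when $K/\Q$ is Galois.

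Finally let $K$ be arbitrary, with Galois closure $\widetilde K$. Let $b$ be an element of the $p$-class group of $K$. The Hilbert $p$-class field of $K$ is linearly disjoint from $K(\mu_p,\sqrt[p]{\Sigma})$, by the argument of Lemma \ref{chebotarev}. So $b$ is the $p$-part of the class of a prime $\gl$ of degree one which splits completely in the latter field and lies over a prime $\ell\notin\Sigma$ unramified in $K$. The cyclic field $F_\ell$ of degree $p$ and conductor $\ell$ is split at $\Sigma$. The prime $\gl$ ramifies in $KF_\ell$, so $b$ becomes divisible by $p$ there.

Repeating this, we find a field $F'$ satisfying (b) and a class $b'$ of $p$-power order in $KF'$ such that the class of $\ga$ in $KF'$ is $[\widetilde K:K]\,b'$. By the Galois case there is a field $F\supset F'$ satisfying (b) such that $b'$ becomes trivial in $\widetilde KF$. Taking norms shows that $[\widetilde KF:KF]\,b'$ is trivial in $KF$. This degree divides $[\widetilde K:K]$, so $\ga$ is principal in $KF$. The proof of Theorem \ref{main} is complete.

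\end{document}
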